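\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Guided atom laser: simultaneous control of flux, transverse mode and longitudinal velocity dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Spilling a Bose-Einstein condensate into a guide forces a choice between a shaped flux and a low longitudinal velocity dispersion. We show that both can be obtained together with a quasi-monomode output. We give an explicit potential, confined to a source of fixed length, that empties the condensate into a flat or tilted guide. An exact monotonicity property of the Gross-Pitaevskii equation, valid in one, two and three dimensions, bounds the quality of the beam at all later times. For a pulse of length $\ell$, the velocity dispersion is $O(\ell^{-1/2})$, while the transverse excitation and the error on the emitted atom number are $O(\ell^{-1})$. The scheme thus passes the limit that the size of the apparatus imposes on adiabatic opening, its shortcuts and matter-wave lenses. A lower bound shows that its excess energy is, to leading order, the smallest compatible with the pulse shape. For a 40~$\mu$m rubidium source we obtain a dispersion below 0.06~mm/s, ten times less than the optimum reported for spilling, with a flat-top flux.
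\end{abstract}

\maketitle

Atom interferometry and quantum transport experiments call for coherent beams whose flux, transverse mode and velocity are all under control \cite{Robins}. Guided atom lasers have been extracted from a Bose-Einstein condensate (BEC) by radio-frequency transitions \cite{Guerin} and by spilling, with an output close to the transverse ground state \cite{Couvert,Gattobigio} or with a constant flux \cite{Kleine}.

Vermersch \emph{et al.} \cite{Vermersch} asked whether outcoupling sets a fundamental limit on the beam quality, and which strategy is best. They simulated a Gaussian trap of decreasing depth in a tilted guide. Their optimum is an adiabatic opening followed by a sudden release, which gives a velocity dispersion of about a tenth of the recoil velocity, or 0.6~mm/s, at their weakest slope. Shaping the flux into a square pulse cost a factor of five in their example, and they concluded that the two goals exclude each other.

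Narrower distributions can be obtained with shortcuts to adiabaticity \cite{Chen} and matter-wave lenses \cite{Ammann}. Lenses have reached picokelvin energies in free space \cite{Kovachy,Deppner} and have been operated in a guide \cite{Pandey}. These methods release the whole cloud at once. They are limited by the interaction energy left at the release, and therefore by the size of the lens, as recent work emphasizes \cite{Muller,Schwersenz}. In a guide this limit is severe because the cloud cannot dilute transversally.

Slow emission offers another route. A weak outcoupler with a frequency sweep can give a Fourier-limited linewidth \cite{Johnsson}, and the flux of the radio-frequency guided laser has been modeled for a flat guide, neglecting interactions within the beam \cite{Bernard}. On a slope, however, a narrow energy distribution does not imply a narrow velocity distribution. A linear potential can reduce the local velocity spread \cite{Damon}, but not that of the whole pulse.

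Here we construct an outcoupler that is subject neither to the trade-off of Ref.~\cite{Vermersch} nor to the size limit, and we determine the limit that remains. For a long pulse of $N$ atoms of mass $m$, emitted with flux $J(t)$ and mean velocity $v(t)$, it is
\begin{equation}
(\Delta v)^2_{\rm min}\simeq\frac{g_1}{mN}\int\frac{J^2(t)}{v(t)}\,{\rm d}t ,
\label{headline}
\end{equation}
where $g_1$ is the one-dimensional (1D) coupling constant. The price is a shaped potential in place of a single Gaussian beam. All results are derived analytically from the Gross-Pitaevskii (GP) equation, with no adiabatic, Thomas-Fermi or weak-outcoupling approximation.

We borrow two tools. Deducing a potential from a flow is the fast-forward method \cite{Masuda,Torrontegui,Patra}, which extends the scaling transformation \cite{Castin}. Applied directly, it would require a potential along the entire pulse. Comparing a solution with a reference flow through an energy functional, for which expansion has a favorable sign, comes from fluid mechanics \cite{DiPerna} and has GP versions \cite{Lassoued,Lin}. Our contribution is a potential that vanishes outside the source and makes such a functional decrease exactly to the energy of the emitted beam.

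Section~I defines the outcoupler in 1D. Section~II bounds the velocity dispersion. Section~III bounds the flux error and establishes optimality. Section~IV includes the transverse modes. The longer calculations are given in the appendices.

\section{1D outcoupling at a matched velocity}

The wave function, normalized to $N$, obeys
\begin{equation}
i\hbar\partial_t\psi=\Big[-\frac{\hbar^2}{2m}\partial_x^2-m\gamma x+V(x,t)+g_1|\psi|^2\Big]\psi ,
\label{GP}
\end{equation}
with $g_1>0$ and a slope $\gamma\geq0$. As in Ref.~\cite{Vermersch}, $\Delta v$ is the standard deviation of the velocity distribution of the whole wave function. Once the source potential $V$ is off, the excess energy per atom
\begin{equation}
\varepsilon=\frac m2(\Delta v)^2+\frac{g_1}{2N}\int|\psi|^4{\rm d}x
\label{eps}
\end{equation}
is conserved. For a cloud of finite energy and rms size, the last term is $O(1/t)$ by the pseudoconformal law \cite{Ginibre}. Hence $\Delta v(\infty)=(2\varepsilon/m)^{1/2}$.

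There are two obstacles to a small $\varepsilon$. First, if the cloud lies in an interval of length $L$ when $V$ is switched off, the Cauchy-Schwarz inequality gives $\int|\psi|^4{\rm d}x\geq N^2/L$, so that
\begin{equation}
\Delta v(\infty)\geq\left(\frac{g_1N}{mL}\right)^{1/2}.
\label{aperture}
\end{equation}
This applies to the strategy of Ref.~\cite{Vermersch}, to any shortcut and to any sequence of lenses, even without aberrations. Second, if atoms are instead released at a fixed velocity at times spread over $\Delta t$, the slope gives them, classically, a dispersion $\gamma\Delta t$.

Both obstacles are avoided by emitting progressively and launching each atom at the velocity that its predecessors have reached. We set
\begin{equation}
v(t)=v_0+\gamma t,\quad Y(t)=v_0t+\tfrac12\gamma t^2,\quad \ell=Y(T),
\end{equation}
where $v_0>0$ and $T$ is the duration of the emission. The desired flux $J(t)$ is any function with $\int_0^TJ\,{\rm d}t=N$ whose square root is smooth on $[0,T]$, positive inside, and vanishes linearly at both ends. It corresponds to a rigid pulse of length $\ell$ and density $n(x-Y(t))$, where
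\begin{equation}
n(-Y(t))=J(t)/v(t)
\label{ndef}
\end{equation}
and $n=0$ outside $[-\ell,0]$.

The source occupies $-L<x<0$, with any $L<\ell$. It stores a compressed copy of the pulse and feeds it through a nozzle. To describe it, choose a smooth, positive, nondecreasing function $\beta(x)$ such that
\begin{equation}
\beta(x\geq0)=1,\qquad\int_{-L}^0\frac{{\rm d}x}{\beta(x)}=\ell .
\end{equation}
The coordinate
\begin{equation}
\xi=\int_0^x\frac{{\rm d}y}{\beta(y)}-Y(t)
\label{label}
\end{equation}
is constant along the flow of velocity $\beta(x)v(t)$. A prime will denote $\partial_\xi=\beta\partial_x$ at fixed time. With $\alpha=\beta^{-2}-1$, the source potential for $0<t<T$ is
\begin{eqnarray}
V&=&\frac m2v^2(t)\,(1-\beta^2)+m\gamma\int_0^x(1-\beta)\,{\rm d}y\nonumber\\
&&-\,g_1(\beta^{-1}-1)\,n(\xi)\nonumber\\
&&+\,\frac{\hbar^2}{2m}\left[\frac{\big(\alpha(\sqrt n)'\big)'}{\sqrt n}+\beta^{1/2}\partial_x^2\beta^{-1/2}\right].
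\label{V}
\end{eqnarray}
It is zero for $x\geq0$. The first line is a plateau of rising height, from which the atoms descend to reach the exit at velocity $v(t)$. The second line holds the stored atoms against their repulsion, and the third corrects for quantum pressure.

A hard wall at $\xi=-\ell$ closes the rear of the source. It starts at $x=-L$ and reaches the exit at $t=T$, when it is removed together with $V$. All atoms are thus outcoupled, without velocity selection.

The initial state, supported in $[-L,0]$, is
\begin{equation}
\psi(x,0)=\sqrt{n(\xi)/\beta}\;e^{iS(x,0)/\hbar},
\label{init}
\end{equation}
where
\begin{equation}
S(x,t)=mv(t)\int_0^x\beta\,{\rm d}y-\frac m2\int_0^tv^2{\rm d}t .
\label{S}
\end{equation}
Its modulus has no interior node. It is therefore the ground state of a static box $[-L,0]$ with potential $m\gamma x+\hbar^2\partial_x^2|\psi|/(2m|\psi|)-g_1|\psi|^2$. At $t=0$ the phase is imprinted by a short pulse of potential inside the box, and the front wall is removed.

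\section{Velocity dispersion of an interacting condensate}

Our main result is that, for every $t\geq T$,
\begin{equation}
\frac m2(\Delta v)^2\leq\varepsilon\leq\varepsilon_0\equiv\varepsilon_{\rm int}+\varepsilon_{\rm kin},
\label{main}
\end{equation}
where
\begin{eqnarray}
\varepsilon_{\rm int}&=&\frac{g_1}{2N}\int n^2{\rm d}\xi=\frac{g_1}{2N}\int_0^T\frac{J^2}{v}\,{\rm d}t,\\
\varepsilon_{\rm kin}&=&\frac{\hbar^2}{2mN}\int\big[(\sqrt n)'\big]^2{\rm d}\xi .
\end{eqnarray}
The bound has no remainder, holds for any interaction strength, and does not involve $L$.

To prove it, write
\begin{equation}
\psi(x,t)=\beta^{-1/2}e^{iS/\hbar}\phi(\xi,t),
\label{transf}
\end{equation}
so that $\phi=\sqrt n$ initially. Appendix~\ref{appA} shows that Eq.~(\ref{GP}) becomes $i\hbar\partial_t\phi=\delta{\cal H}/\delta\phi^*$ on the fixed half-line $\xi>-\ell$, with ${\cal H}=E+P$ and
\begin{eqnarray}
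E&=&\int\Big[\frac{\hbar^2}{2m}|\phi'|^2+\frac{g_1}2|\phi|^4\Big]{\rm d}\xi,\label{E}\\
P&=&\int\Big[\frac{\hbar^2}{2m}(\beta^{-2}-1)|\phi'-\kappa\phi|^2\nonumber\\
&&\quad+\frac{g_1}2(\beta^{-1}-1)(|\phi|^2-n)^2\Big]{\rm d}\xi .\label{P}
\end{eqnarray}
Here $\kappa=(\sqrt n)'/\sqrt n$. The integral $P$ extends only over the source, where $n>0$. It is nonnegative and vanishes for $\phi=\sqrt n$. Thus ${\cal H}=N\varepsilon_0$ at $t=0$.

The only explicit time dependence of ${\cal H}$ is through $\beta$, and $\partial_t\beta=v\beta'\geq0$ at fixed $\xi$. Since the evolution is Hamiltonian,
\begin{eqnarray}
\frac{{\rm d}{\cal H}}{{\rm d}t}&=&-v\int\beta'\Big[\frac{\hbar^2}{m\beta^3}|\phi'-\kappa\phi|^2\nonumber\\
&&\qquad+\frac{g_1}{2\beta^2}(|\phi|^2-n)^2\Big]{\rm d}\xi\;\leq\;0 .
\label{mono}
\end{eqnarray}
It follows that
\begin{equation}
E\leq{\cal H}\leq N\varepsilon_0\qquad(0\leq t\leq T).
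\label{EH}
\end{equation}

At $t=T$, all atoms are in the region $\beta=1$. From then on we use Eqs.~(\ref{label}), (\ref{S}) and (\ref{transf}) with $\beta=1$ on the whole line. This is the transformation to the freely falling frame, in which $E$ is conserved and
\begin{equation}
E/N=\varepsilon+mw^2/2 .
\label{Ew}
\end{equation}
The constant $w$ is the difference between the mean velocity of the atoms and $v(t)$. Equation~(\ref{main}) follows.

The argument does not assume that the emitted atoms keep the profile $n$. They spread and may act back on the source, and Eq.~(\ref{mono}) shows that any departure from $\sqrt n$ in the nozzle lowers ${\cal H}$. The argument also covers an imperfect preparation: for any other initial state, Eq.~(\ref{main}) holds with $\varepsilon_0$ replaced by the initial value of ${\cal H}/N$.

\section{Flux engineering and optimality}

We characterize the desired pulse by its peak mean-field energy, the total variation of this energy, and the largest mean-field force:
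\begin{equation}
\mu=g_1\max n,\quad\Theta=g_1\!\int\!|n'|{\rm d}\xi,\quad f=g_1\max|n'| .
\end{equation}
Let $N_{\rm out}(t)$ be the actual number of atoms at $x>0$. Appendix~\ref{appB} proves that
\begin{equation}
\delta\equiv\frac1N\max_{t\leq T}\Big|N_{\rm out}(t)-\int_0^tJ\,{\rm d}t\Big|\leq a\,(A+\sqrt{\varepsilon_{\rm kin}}),
\label{flux}
\end{equation}
where
\begin{equation}
a=\sqrt{\frac{2L}{g_1N}},\qquad A=a\Theta+fT\sqrt{\frac2m}.
\label{aA}
\end{equation}
For a pulse with a single maximum, the term $a^2\Theta$ corresponds to the atoms contained in a length $4L$ of the beam at peak density.

We next ask whether another scheme could deliver the same pulse with a lower dispersion. We let it start from any state, at any earlier time, and act anywhere along the guide until $t=T$. The pulse is then recorded at $x=\ell$ between $T$ and $T_2$, where $Y(T_2)=2\ell$ and hence $T_2\leq2T$. The desired flux there is $J_{\rm d}(t)=v(t)\,n(\ell-Y(t))$. For $\gamma=0$ it is simply $J$ delayed by $T$. If $C(t)$ atoms lie beyond the detector at time $t$, the mean counting error is
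\begin{equation}
\delta_{\rm d}=\frac1{N\ell}\int_T^{T_2}\Big|C(t)-\int_T^tJ_{\rm d}\,{\rm d}t\Big|\,v(t)\,{\rm d}t .
\end{equation}
Appendix~\ref{appC} proves that every such scheme obeys
\begin{equation}
\varepsilon\geq\varepsilon_{\rm int}-f\,(\ell\delta_{\rm d}+T|w|)-\frac{f^2T^2}{2m},
\label{lower}
\end{equation}
and that ours satisfies
\begin{equation}
|w|\leq\sqrt{\frac{2\varepsilon_0}m},\qquad\delta_{\rm d}\leq\delta+\frac{2T}\ell\sqrt{\frac{2\varepsilon_0}m}.
\label{ours}
\end{equation}

Now let $\ell\to\infty$ with $N$, $L$ and the shape of $n$ fixed, and with $v_0$ bounded away from zero. Then $T/\ell\leq1/v_0$ is bounded. The quantities $\varepsilon_{\rm int}$, $\mu$, $\Theta$ and $f\ell$ are proportional to $1/\ell$, and $\varepsilon_{\rm kin}$ to $1/\ell^2$. Equations~(\ref{main}) and (\ref{flux}) give
\begin{equation}
\Delta v=O(\ell^{-1/2}),\qquad\delta=O(\ell^{-1}).
\label{scaling}
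\end{equation}
The dispersion falls below the limit (\ref{aperture}) by a factor of order $(\ell/L)^{1/2}$, and the flux becomes more accurate at the same time.

By Eq.~(\ref{lower}), any family of schemes that delivers the pulse, in the sense that $\delta_{\rm d}\to0$ and $wT/\ell\to0$, has $\liminf\varepsilon/\varepsilon_{\rm int}\geq1$. By Eqs.~(\ref{main}) and (\ref{ours}), ours is such a family and has $\varepsilon/\varepsilon_{\rm int}\to1$. This establishes Eq.~(\ref{headline}), including its coefficient.

As an example, we take the parameters of Ref.~\cite{Vermersch}: rubidium-87, $Ng_1=53\,\hbar^{3/2}\omega_0^{1/2}m^{-1/2}$ with $\omega_0=2\pi\times150$~s$^{-1}$ (that is, $Ng_1/\hbar=44$~mm/s), and $\gamma=0.01$~m/s$^2$. We choose $L=40~\mu$m, $v_0=20$~mm/s and $T=0.5$~s. The flux is a flat top $J_0=N/(0.45~{\rm s})$ with $\sin^2$ edges lasting 50~ms. The pulse is 11~mm long. The plateau height $mv^2/2$ reaches $k_B\times3.3~\mu$K, less than the trap depth of $3.7~\mu$K used in Ref.~\cite{Vermersch}. Equation~(\ref{ndef}) gives
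\begin{eqnarray*}
&&\mu/\hbar\leq g_1J_0/\hbar v_0<4.89~{\rm s}^{-1},\qquad\Theta=2\mu,\\
&&f/\hbar<7.81\times10^3~{\rm m^{-1}s^{-1}},\\
&&\varepsilon_{\rm kin}/\hbar<1.1\times10^{-4}~{\rm s}^{-1}.
\end{eqnarray*}
Since $\varepsilon_{\rm int}\leq\mu/2$, we obtain
\begin{equation}
\Delta v(\infty)<0.06~{\rm mm/s},\qquad\delta<2.5\,\%.
\end{equation}
This dispersion is ten times lower than the best value of Ref.~\cite{Vermersch}, which was reached without flux control. According to Eq.~(\ref{aperture}), a perfect lens acting on a 40~$\mu$m cloud cannot go below 0.89~mm/s. It would need an aperture of about 9~mm to reach 0.06~mm/s. Our bound on $\Delta v$ also holds for $\gamma=0.2$~m/s$^2$, with a plateau rising to $75~\mu$K.

\section{2D and 3D outcoupling of an interacting condensate}

In dimension $d=2$ or 3, let $\bm r$ be the transverse coordinate and $g$ the coupling constant. The GP equation acquires the guide Hamiltonian
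\begin{equation}
h_\perp=-\frac{\hbar^2}{2m}\nabla_{\bm r}^2+\frac m2\omega_\perp^2r^2-\frac{d-1}2\hbar\omega_\perp .
\end{equation}
We denote by $\chi(\bm r)$ its normalized ground state, and define
\begin{equation}
g_1=g\int\chi^4{\rm d}\bm r,\qquad\rho(\xi,\bm r)=n(\xi)\chi^2(\bm r).
\end{equation}
The protocol changes in two places. The initial state (\ref{init}) is multiplied by $\chi$, and the second line of Eq.~(\ref{V}) becomes $-g(\beta^{-1}-1)\rho$.

The functionals (\ref{E}) and (\ref{P}) are now also integrated over $\bm r$, with $g$ and $\rho$ in place of $g_1$ and $n$. In addition, $E$ contains the term $\langle\phi|h_\perp|\phi\rangle=N\hbar\omega_\perp n_\perp$, where $n_\perp$ is the mean number of transverse quanta per atom. This term vanishes initially and has no explicit time dependence. The proof of Sec.~II is therefore unchanged, and for all $t\geq T$
\begin{equation}
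\varepsilon\equiv\frac m2(\Delta v)^2+\hbar\omega_\perp n_\perp+\frac g{2N}\int|\psi|^4\leq\varepsilon_0 .
\label{main3}
\end{equation}
No reduction to an effective 1D equation has been made. The fraction of atoms outside the transverse ground state is at most $n_\perp\leq\varepsilon_0/\hbar\omega_\perp=O(\ell^{-1})$, however long the beam propagates.

For $\varepsilon_0\leq\hbar\omega_\perp/30$, the flux bound (\ref{flux}) holds with
\begin{eqnarray}
a&=&\sqrt{\frac{2L}{g_1N}}+\frac1{\sqrt{\hbar\omega_\perp}},\nonumber\\
A&=&a\Theta+fT\sqrt{\frac2m}+\frac\mu{\sqrt{\hbar\omega_\perp}} .
\label{aA3}
\end{eqnarray}
For $\mu<\hbar\omega_\perp$, the lower bound becomes
\begin{equation}
\varepsilon\geq\varepsilon_{\rm int}-f(\ell\delta_{\rm d}+T|w|)-\frac{f^2T^2}{2m}-\frac{\mu^2}{6(\hbar\omega_\perp-\mu)} .
\label{lower3}
\end{equation}
Both conditions concern the dilute output, not the stored condensate, and are met for large $\ell$. The scalings (\ref{scaling}) and the optimality of $\varepsilon$ thus carry over to $d=2,3$.

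For the example of Sec.~III, with the same $g_1$ and $\omega_\perp=\omega_0$,
\begin{equation}
\Delta v<0.06~{\rm mm/s},\quad n_\perp<0.003,\quad\delta<8\,\%.
\end{equation}
Here $\varepsilon_{\rm int}/\hbar\simeq2.1$~s$^{-1}$, and the last two terms of Eq.~(\ref{lower3}) total $\hbar\times0.01$~s$^{-1}$. A scheme that delivered this pulse exactly could improve on $\varepsilon_0$ by at most about $0.5\,\%$.

These results have a definite scope. They are mean-field results, and for $d>1$ the optimality concerns the sum $\varepsilon$ rather than each of its terms. They assume an ideal wall and the shaped potential (\ref{V}), whose plateau must rise above $m\gamma\ell$. For $d>1$, the potential must also be shaped on the scale of the transverse mode. Painted and micromirror potentials \cite{Henderson,Gauthier} are natural candidates, but the task is demanding: in the example, $\beta\simeq2\times10^{-3}$ at the rear of the source implies a well about 20~nK deep on top of the plateau. We have not analyzed the tolerance to errors in $V$.

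In conclusion, the conflict between flux engineering and a low velocity dispersion belongs to the spilling mechanism and is not fundamental. A source of fixed size can emit a prescribed pulse whose velocity dispersion, transverse excitation and counting error all tend to zero with its length. What remains is the interaction energy of the pulse itself, Eq.~(\ref{headline}), and the potential (\ref{V}) attains this limit.

\appendix

\section{Gross-Pitaevskii equation in the coordinates of the flow}
\label{appA}

The appendices treat $d=1,2,3$ together. For $d=1$, set $\chi=1$ and $g=g_1$, and omit the transverse integrals and all terms containing $h_\perp$, $n_\perp$ or $\omega_\perp$.

Let $u=\beta v$. Equation~(\ref{S}) gives $\partial_xS=mu$ and
\begin{equation}
m\gamma x-\partial_tS-\tfrac12mu^2=V_1,
\end{equation}
where $V_1$ is the first line of Eq.~(\ref{V}). With $\psi=e^{iS/\hbar}\Phi$, the GP equation becomes
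\begin{eqnarray}
&&i\hbar\big[\partial_t+u\partial_x+\tfrac12(\partial_xu)\big]\Phi\nonumber\\
&&\quad=\Big[-\frac{\hbar^2}{2m}\partial_x^2+h_\perp+V-V_1+g|\Phi|^2\Big]\Phi .\qquad
\end{eqnarray}
We have $(\partial_t+u\partial_x)\xi=0$ and $u\partial_x\beta=\beta\partial_xu$. For $\Phi=\beta^{-1/2}\phi$, the left-hand side is therefore $i\hbar\beta^{-1/2}\partial_t\phi$, the derivative being taken at fixed $\xi$. On the right-hand side,
\begin{equation}
\beta^{1/2}\partial_x^2(\beta^{-1/2}\phi)=(\beta^{-2}\phi')'+(\beta^{1/2}\partial_x^2\beta^{-1/2})\,\phi .
\end{equation}
The last term is canceled by the last term of $V$, leaving
\begin{eqnarray}
i\hbar\partial_t\phi&=&-\frac{\hbar^2}{2m}\phi''+h_\perp\phi+g|\phi|^2\phi\nonumber\\
&&+\frac{\hbar^2}{2m}\Big[-(\alpha\phi')'+\frac{(\alpha(\sqrt n)')'}{\sqrt n}\,\phi\Big]\nonumber\\
&&+g(\beta^{-1}-1)(|\phi|^2-\rho)\phi .
\label{phieq}
\end{eqnarray}
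The first line is $\delta E/\delta\phi^*$. The other two are $\delta P/\delta\phi^*$, because
\begin{equation}
\int\alpha|\phi'-\kappa\phi|^2=\int\alpha|\phi'|^2+\int[\alpha\kappa^2+(\alpha\kappa)']|\phi|^2
\end{equation}
and $\alpha\kappa^2+(\alpha\kappa)'=(\alpha(\sqrt n)')'/\sqrt n$.

No boundary term arises in this integration by parts. At the exit, $\alpha$ vanishes with all its derivatives. At the wall, $\phi=0$ and $\kappa\sim1/(\xi+\ell)$, so that $\kappa|\phi|^2\to0$, and $P$ is finite by Hardy's inequality. The potential has at most a $1/(\xi+\ell)$ singularity there, which is harmless for the same reason.

Equation~(\ref{mono}) is written for smooth solutions, but only its consequence (\ref{EH}) is used. This inequality extends to finite-energy solutions through the usual Galerkin construction: Eq.~(\ref{mono}) is exact in each truncation, and ${\cal H}$ is weakly lower semicontinuous.

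\section{Accuracy of the emitted flux}
\label{appB}

Define the actual line density and a weighted version of it,
\begin{equation}
\nu=\int|\phi|^2{\rm d}\bm r,\qquad p=\frac g{g_1}\int\chi^2|\phi|^2{\rm d}\bm r .
\end{equation}
They coincide for $d=1$. We first show that, for $d=2,3$,
\begin{equation}
\int|p-\nu|\,{\rm d}\xi\leq N\big(\sqrt{2n_\perp/3}+n_\perp\big).
\label{lemma}
\end{equation}
We have $p-\nu=\int c|\phi|^2{\rm d}\bm r$, with
\[
c=2^{(d-1)/2}e^{-m\omega_\perp r^2/\hbar}-1 .
\]
This function satisfies $|c|\leq1$, $\int c\chi^2{\rm d}\bm r=0$ and $\int c^2\chi^2{\rm d}\bm r=(2/\sqrt3)^{d-1}-1\leq1/3$. Being even and orthogonal to $\chi$, the function $c\chi$ contains only levels with at least two quanta. Write $\phi=\phi_0(\xi)\chi+\eta$ with $\eta$ orthogonal to $\chi$, and let $\eta_2$ be the part of $\eta$ in these levels. In terms of transverse norms,
\[
|p-\nu|\leq\frac2{\sqrt3}|\phi_0|\,\|\eta_2\|+\|\eta\|^2 .
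\]
The integrals over $\xi$ of $|\phi_0|^2$, $\|\eta_2\|^2$ and $\|\eta\|^2$ are at most $N$, $Nn_\perp/2$ and $Nn_\perp$. The Cauchy-Schwarz inequality then gives Eq.~(\ref{lemma}). In our protocol $n_\perp\leq\varepsilon_0/\hbar\omega_\perp\leq1/30$, so the right-hand side of Eq.~(\ref{lemma}) is at most $N\sqrt{n_\perp}$.

Next, expanding the square gives the identity
\begin{equation}
\frac g2\!\int\!|\phi|^4=N\varepsilon_{\rm int}+g_1\!\int\! n(p-n){\rm d}\xi+\frac g2\!\int\!(|\phi|^2-\rho)^2 .
\label{square}
\end{equation}
We insert it into ${\cal H}\leq N\varepsilon_0$ and drop the gradient term of $P$. The quantity
\begin{equation}
R=\frac{\hbar^2}{2m}\int|\phi'|^2+N\hbar\omega_\perp n_\perp+\int\frac g{2\beta}(|\phi|^2-\rho)^2
\end{equation}
then obeys
\begin{equation}
R\leq N\varepsilon_{\rm kin}-g_1\int n(p-n)\,{\rm d}\xi .
\label{R}
\end{equation}
Let $e_*=\sup_{t\leq T}R/N$, which is finite since $p\geq0$. The Cauchy-Schwarz inequality in $\bm r$ gives $g_1(p-n)^2\leq g\int(|\phi|^2-\rho)^2{\rm d}\bm r$, and therefore
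\begin{equation}
\int\frac{(p-n)^2}\beta\,{\rm d}\xi\leq\frac{2Ne_*}{g_1}.
\label{stiff}
\end{equation}

Consider the cumulative error $D(\xi,t)=\int_{-\infty}^\xi(\nu-n)$, with $\nu=0$ behind the wall. Over the source, $\int\beta\,{\rm d}\xi=\int{\rm d}x\leq L$. For $\xi\leq-Y(t)$, Eqs.~(\ref{lemma}) and (\ref{stiff}) thus yield
\begin{equation}
|D|\leq\sqrt{\frac{2LNe_*}{g_1}}+N\sqrt{\frac{e_*}{\hbar\omega_\perp}}=Na\sqrt{e_*}.
\label{Dsource}
\end{equation}
At the exit, $D=\int_0^tJ\,{\rm d}t-N_{\rm out}$, so that $\delta\leq a\sqrt{e_*}$.

Outside the source, Eq.~(\ref{phieq}) gives $\partial_tD=-j$, with $j=(\hbar/m)\,{\rm Im}\int\phi^*\phi'{\rm d}\bm r$ and
\begin{equation}
\int|j|\,{\rm d}\xi\leq\frac\hbar m\Big(N\int|\phi'|^2\Big)^{1/2}.
\label{j}
\end{equation}
For $t\leq T$, this is at most $N(2e_*/m)^{1/2}$. If the point $\xi\in[-\ell,0]$ left the source at time $t_\xi<t$, then
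\begin{equation}
D(\xi,t)=D(\xi,t_\xi)-\int_{t_\xi}^tj\,{\rm d}t,
\label{Dout}
\end{equation}
and $D(\xi,t_\xi)$ obeys Eq.~(\ref{Dsource}). Integrating by parts, we find
\begin{eqnarray}
&&-g_1\int n(p-n)\,{\rm d}\xi\nonumber\\
&&\quad=g_1\int n'D\,{\rm d}\xi-g_1\int n(p-\nu)\,{\rm d}\xi\nonumber\\
&&\quad\leq N\sqrt{e_*}\Big(a\Theta+fT\sqrt{\frac2m}+\frac\mu{\sqrt{\hbar\omega_\perp}}\Big).\qquad
\end{eqnarray}
Equation~(\ref{R}) now reads $e_*\leq\varepsilon_{\rm kin}+A\sqrt{e_*}$, whence $\sqrt{e_*}\leq A+\sqrt{\varepsilon_{\rm kin}}$. This proves Eq.~(\ref{flux}), with the constants (\ref{aA}) or (\ref{aA3}).

\section{Lower bound on the excess energy}
\label{appC}

Consider any solution with $V=0$ for $t\geq T$, in the falling frame $\xi=x-Y(t)$. The detector sweeps the interval $-\ell\leq\xi\leq0$ between $T$ and $T_2$. If it meets the point $\xi$ at time $\tau_\xi$, then
\begin{equation}
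N\ell\delta_{\rm d}=\int_{-\ell}^0|D(\xi,\tau_\xi)|\,{\rm d}\xi .
\label{dd}
\end{equation}
Let $\Delta v_*$ be the largest value of $\Delta v$ in $[T,T_2]$, reached at $t_*$. In this interval, Eq.~(\ref{j}) gives $\int|j|{\rm d}\xi\leq N(\Delta v_*+|w|)$. Using $\partial_tD=-j$ and $T_2-T\leq T$, we have at $t_*$
\begin{eqnarray}
g_1\int n(\nu-n)\,{\rm d}\xi&=&-g_1\int n'D\,{\rm d}\xi\nonumber\\
&\geq&-fN\big[\ell\delta_{\rm d}+T(\Delta v_*+|w|)\big].\qquad
\end{eqnarray}
We evaluate the conserved quantity $\varepsilon$ at $t_*$, using Eqs.~(\ref{lemma}) and (\ref{square}):
\begin{eqnarray}
\varepsilon&\geq&\varepsilon_{\rm int}-f(\ell\delta_{\rm d}+T|w|)+\Big[\frac m2\Delta v_*^2-fT\Delta v_*\Big]\nonumber\\
&&+\Big[(\hbar\omega_\perp-\mu)n_\perp-\mu\sqrt{2n_\perp/3}\Big].
\end{eqnarray}
The two brackets are at least $-f^2T^2/2m$ and $-\mu^2/[6(\hbar\omega_\perp-\mu)]$. This proves Eqs.~(\ref{lower}) and (\ref{lower3}).

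Finally, our protocol has $E\leq N\varepsilon_0$ at all times. Equations~(\ref{Ew}) and (\ref{j}) then bound both $|w|$ and $N^{-1}\int|j|{\rm d}\xi$ by $(2\varepsilon_0/m)^{1/2}$. Inserting Eq.~(\ref{Dout}) into Eq.~(\ref{dd}), with $|D(\xi,t_\xi)|\leq N\delta$ and $\tau_\xi\leq2T$, gives Eq.~(\ref{ours}).

\end{document}
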